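\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\xor}{\oplus}
\newcommand{\Ep}[1]{\E\!\left[{#1}\right]}
\newcommand{\Dsim}{\Delta_{\mathrm{sim}}}
\newcommand{\Dtw}{\Delta_{\mathrm{tw}}}

\title{Tight Bounds for Minwise Independence\\ with Twisted Tabulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In minwise hashing, all keys of a set should be equally likely to get the
smallest hash value. The bias of a random hash function is its largest relative
deviation from this ideal.

Twisted tabulation hashes keys from $[u]$ using $c=O(1)$ tables with
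$\Sigma=u^{1/c}$ entries each. Dahlgaard and Thorup [SWAT'14] bounded its bias
by $O(\log^2u/\Sigma)$. We show that the bias is $\Theta(1/\Sigma)$, and that on
sets of $n>\Sigma$ keys it drops to $O(1/\sqrt{n\Sigma})$. In fact, we determine
the worst-case bias up to a constant factor for every set size $4\le n\le u/2$.

We do the same for simple tabulation, where the bound $\tilde O(1/n^{1/c})$ of
P\v{a}tra\c{s}cu and Thorup [STOC'11] improves to $O(1/\sqrt n)$ for every
constant $c$. We also do it for mixed tabulation [FOCS'15] and tornado
tabulation [FOCS'23], where each derived character reduces the bias by a factor
$\Theta(\Sigma)$. All the bounds come from an exact formula that writes the bias
as a signed sum over the linear dependencies among the keys.
\end{abstract}

\section{Introduction}
Minwise hashing was introduced by Broder et al.~\cite{Bro97,BCFM00} to detect
near-duplicate web pages. It has become a standard way of comparing large sets,
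with uses that include large-scale learning \cite{LSMK11}.

The idea is to represent a set by its key with the smallest hash value. Two sets
$A$ and $B$ get the same representative exactly when the representative of
$A\cup B$ lies in $A\cap B$. With fully random hashing, the probability of this
is the Jaccard similarity $|A\cap B|/|A\cup B|$.

A realistic hash function $h$ favors some keys over others. For a set $S$ of $n$
keys from $[u]=\{0,\dots,u-1\}$ and a query key $q\notin S$, we define the
\emph{signed bias} $\beta(S,q)$ by
\[
  \Pr[h(q)<\min h(S)]=\frac{1+\beta(S,q)}{n+1}\enspace .
\]
We let $\eps(n)$ be the maximum of $|\beta(S,q)|$ over all such $S$ and $q$.
Apart from ties, which we treat later, $h$ is \emph{$\eps$-minwise} when
$\eps(n)\le\eps$ for all $n$.

If we rely only on $k$-independence, then bias $\eps$ takes
$k=\Theta(\log(1/\eps))$ \cite{Ind01,PT10}. Tabulation hashing is much faster.
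It splits a key into $c=O(1)$ characters from an alphabet of size
$\Sigma=u^{1/c}$ and makes one table lookup per character. For the simple
tabulation of Zobrist \cite{Zob70}, P\v{a}tra\c{s}cu and Thorup \cite{PT12}
proved $\eps(n)=O(\log^2n/n^{1/c})$. For twisted tabulation \cite{PT13},
Dahlgaard and Thorup \cite{DT14} proved $\eps(n)=O(\log^2u/\Sigma)$, and their
argument gives $O(\log u/\Sigma)$ when $n=\omega(\log u)$. To our knowledge
these have remained the best bounds for the two schemes; see the survey
\cite{Tho17} and the recent paper \cite{CHLW26}.

In this paper we find the true order of the bias. For twisted tabulation and
every $4\le n\le u/2$ we show (Theorem~\ref{thm:twisted}) that
\begin{equation}\label{eq:Dtw}
  \eps(n)=\Theta(\Dtw(n)),\quad\text{where}\quad
  \Dtw(n)=\min\left\{\frac1\Sigma,\ \frac1{\sqrt{n\Sigma}},\
  \frac{\Sigma^{\lfloor(c-1)/3\rfloor}}{n},\ \frac{u}{n^2}\right\}.
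\end{equation}
The upper bound holds for all $n$. The first term removes the logarithmic
factors from \cite{DT14}, and it is attained already with $n=4$. The other terms
give a polynomial improvement whenever $n\ge\Sigma^{1+\Omega(1)}$. Large sets
are an important case, since $\Sigma$ is kept small enough for the tables to fit
in cache. For simple tabulation and the same range of $n$ we show
(Theorem~\ref{thm:simple}) that
\begin{equation}\label{eq:Dsim}
  \eps(n)=\Theta(\Dsim(n)),\quad\text{where}\quad
  \Dsim(n)=\min\left\{\frac1{\sqrt n},\
  \frac{\Sigma^{\lfloor c/3\rfloor}}{n},\ \frac{u}{n^2}\right\}.
\end{equation}
Thus the exponent $1/c$ of \cite{PT12} becomes $1$ for $c=2$ and $1/2$ for every
$c\ge3$, and these exponents are optimal. The hidden constants depend on $c$,
and we do not try to optimize them. Some dependence is needed in
\eqref{eq:Dsim}: with $\Sigma=2$, simple tabulation is a random affine map over
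$\F_2$, which can have bias $\Omega(\log n)$ \cite{CHLW26}.

Two stronger schemes have appeared since \cite{DT14}, namely mixed tabulation
\cite{DKRT15} and tornado tabulation \cite{BBKHT23}. Both spend $d$ extra
lookups on derived characters. The main theorem of \cite{BBKHT23} says that if
we select an expected $\mu\le\Sigma/2$ keys by their leading hash bits, then
their remaining bits are fully random, except with probability
$7\mu^3(3/\Sigma)^{d+1}+2^{-\Sigma/2}$. For a minimum bin with
$\mu=\Theta(\log u)$ keys, as used in \cite{DT14}, this error is of order
$\log^3u/\Sigma^{d+1}$. We show (Theorem~\ref{thm:derived}) that the bias is
$\Theta(\Dtw(n)/\Sigma^d)$ for tornado tabulation and
$\Theta(\Dsim(n)/\Sigma^d)$ for mixed tabulation. Small bias can also be
obtained from the high independence of double tabulation \cite{Tho13}, at the
cost of many more lookups. A separate line of work, e.g.~\cite{CHL25}, minimizes
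the number of random bits instead of the evaluation time.

The analyses in \cite{PT12,DT14} split the keys into groups that are shifted
independently, and they pay for pairs of keys in the same group. But pairs of
keys hash independently, so this overestimates the error. We instead reveal the
hash values one bit at a time and take a Fourier expansion of each step. This
writes the bias as a sum with one term per linear dependency among the keys,
where the sign is negative exactly when the dependency involves $q$. The leading
terms come from dependencies on four keys, and it remains to count those. That a
parity constraint can bias the minimum was already exploited in the lower bound
of \cite{PT10}.

The signs matter for similarity estimation, where averaging over many hash
functions leaves the bias unchanged. With twisted tabulation, we show that no
key is \emph{favored} by more than a factor $1+O(1/(n+\Sigma))$. Summing this
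over $A\cap B$, and over the rest of $A\cup B$, gives
\[
  \Pr[\min h(A)=\min h(B)]=\frac{|A\cap B|}{|A\cup B|}
  \pm O\!\left(\frac{1}{|A\cup B|+\Sigma}\right)\enspace .
\]
With simple tabulation, the additive error is $O(1/|A\cup B|)$.

\section{Preliminaries}
A key is a vector $x=(x_0,\dots,x_{c-1})\in\Sigma^c=[u]$ with $c\ge2$. We write
$\Sigma$ both for the alphabet and for its size, which is a power of two.
Constants in $O$, $\Omega$ and $\Theta$ may depend on $c$ and on other
parameters declared constant, but never on $\Sigma$ or $n$. We write $[P]$ for
the indicator of a statement $P$.

Throughout, $S$ is a set of $n\ge1$ keys, $q\notin S$ is the query key, $N=n+1$,
and $\beta=\beta(S,q)$. Following \cite{PT12,DT14}, hash values are infinite bit
strings read as numbers in $[0,1)$, so ties have probability zero. In
Section~\ref{sec:small} we show that using only $r$ bits changes the bias by
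$O(n/2^r)$, however ties are counted.

\subsection{Simple Tabulation}
A simple tabulation function has independent, fully random tables
$h_0,\dots,h_{c-1}$ indexed by $\Sigma$, and it maps $x$ to
$h_0[x_0]\xor\cdots\xor h_{c-1}[x_{c-1}]$, where $\xor$ is bit-wise XOR. It is
$3$-independent.

We use the standard linear-algebraic view of this scheme \cite{TZ12}. Let
$\chi(x)\in\F_2^{[c]\times\Sigma}$ be the vector with ones in the $c$
coordinates $(i,x_i)$. Bit $j$ of $h(x)$ is then $g_j(\chi(x))$, where
$g_1,g_2,\dots$ are independent, uniformly random linear functionals. Put
\[
  v(x)=\chi(x)+\chi(q)\enspace .
\]
The vectors $v(x)$, $x\in S$, are distinct and non-zero. For $C\subseteq S$, the
\emph{rank} $\rho(C)$ is the dimension of the span of $v(C)$.

Adapting a term from \cite{BBKHT23}, we call a non-empty $C\subseteq S$ a
\emph{zero set} if $\sum_{x\in C}v(x)=0$. Let $C^*$ be whichever of $C$ and
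$C\cup\{q\}$ has even size. Then $C$ is a zero set if and only if, in each
position, the keys of $C^*$ can be split into pairs with equal characters. We
let $A_t$ be the number of zero sets of size $t$.

A zero set has at least three keys, and one with exactly three is a
\emph{triangle}. A \emph{circuit} is a minimal zero set. A circuit $C$ has rank
$|C|-1$, and every zero set is a disjoint union of circuits. In particular, zero
sets of size $3$ or $4$ are circuits.

We need Bonami's hypercontractive inequality \cite{Bon70} in the form of
\cite[Theorem~9.21]{ODo14}: if $f$ is a multilinear polynomial of degree at most
$c$ in independent uniform signs, then $\|f\|_k\le(k-1)^{c/2}\|f\|_2$ for all
$k\ge2$. It yields the following lemma. Similar counting and moment bounds for
simple tabulation appear in \cite{DKRT15,HT22}.

\begin{lemma}\label{lem:moments}
Let $Y\subseteq S$ have $m$ keys and let $k\ge2$ be an integer. For a uniformly
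random linear functional $g$, put $Z_Y=\sum_{x\in Y}(-1)^{g(v(x))}$. Then
$\Ep{|Z_Y|^k}\le(k^cm)^{k/2}$. Moreover, for every vector $z$, at most
$(k^cm)^{k/2}$ tuples in $v(Y)^k$ have sum $z$. In particular,
$A_t\le(t^cN)^{t/2}$.
\end{lemma}
\begin{proof}
We have $|Z_Y|=|f|$ for $f=\sum_{x\in Y}(-1)^{g(\chi(x))}$. This is a sum of $m$
distinct multilinear monomials of degree $c$ in independent signs, so
$\|f\|_2=\sqrt m$ and the first claim follows. The number of tuples with sum $z$
equals $\Ep{(-1)^{g(z)}Z_Y^k}\le\Ep{|Z_Y|^k}$.
\end{proof}

\subsection{Twisted Tabulation}
The \emph{head} of a key $x$ is $x_0$ and its \emph{tail} is
$(x_1,\dots,x_{c-1})$. Twisted tabulation \cite{PT13} uses a simple tabulation
function $h^\tau:\Sigma^{c-1}\to\Sigma$ to form the \emph{twisted key}
\[
  \bigl(x_0\xor h^\tau(x_1,\dots,x_{c-1}),\,x_1,\dots,x_{c-1}\bigr)\enspace ,
\]
and hashes it with an independent simple tabulation function. Twisting permutes
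$\Sigma^c$. Two distinct keys get the same twisted head with probability
$1/\Sigma$ if their tails differ, and with probability $0$ otherwise.

\subsection{Mixed and Tornado Tabulation}
These schemes append $d=O(1)$ \emph{derived characters} to the key and apply
simple tabulation to the resulting $c+d$ characters. In mixed tabulation
\cite{DKRT15}, each derived character is a simple tabulation hash of the
original key into $\Sigma$. In tornado tabulation \cite{BBKHT23}, the key is
first twisted, and each derived character is a simple tabulation hash of all the
characters before it. All the simple tabulation functions involved are
independent. For $d=0$ we get back simple and twisted tabulation.

\section{Minwise for simple tabulation}
This section proves the following theorem, with $\Dsim$ as in \eqref{eq:Dsim}.

\begin{theorem}\label{thm:simple}
With simple tabulation, all $S$ and $q$ satisfy
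\[
  -O(\Dsim(n))\le\beta(S,q)\le O(1/n)\enspace .
\]
If $4\le n\le u/2$, then $\eps(n)=\Theta(\Dsim(n))$, and some $S$ and $q$ have
$\beta(S,q)=\Omega(1/n)$.
\end{theorem}

We derive it from a statement about individual sets, which we later apply to
twisted and derived keys.

\begin{theorem}\label{thm:structure}
For every constant integer $\gamma\ge1$ there are positive constants $K$,
$\lambda_1$ and $\lambda_2$ such that the following holds for simple tabulation.
Given $S$ and $q$ with $n\ge4$, let
\[
  R=\frac{A_3}{N^{5/2}}+\sum_{t=4}^K\frac{A_t}{N^{t-1}}
    +\frac{[S\text{ contains a zero set}]}{N^\gamma}\enspace .
\]
Then
\begin{equation}\label{eq:structure}
  -\lambda_2\frac{A_3}{N^2}-\lambda_2R\;\le\;\beta\;\le\;
  -\lambda_1\frac{A_3}{N^2}+\lambda_2R\enspace .
\end{equation}
Moreover, if $S$ contains no zero set of odd size, then
$\beta\ge\lambda_1A_4/N^3$.
\end{theorem}

The proof takes up Sections~\ref{sec:formula}--\ref{sec:large} and uses the
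constants
\[
  \eta=\frac1{3c+4},\qquad L=\frac{\gamma+2}{\eta},\qquad K=2L+2\enspace .
\]

\subsection{A formula for the bias}\label{sec:formula}
Let $Y_j$ be the set of keys in $S$ whose hash value agrees with $h(q)$ on the
first $j$ bits. Thus $Y_0=S$ and $Y_{j+1}=\{x\in Y_j: g_{j+1}(v(x))=0\}$, and
every $C\subseteq S$ satisfies
\begin{equation}\label{eq:survive}
  \Pr[C\subseteq Y_j]=2^{-j\rho(C)}\enspace .
\end{equation}
Call bit $i\ge1$ \emph{splitting} if $Y_i\ne Y_{i-1}$, and define
\[
  s_j=|Y_j|+1,\qquad
  W_j=2^{-|\{i\le j\,:\,i\text{ is splitting}\}|}\enspace .
\]

The query key has the smallest hash value exactly when $h(q)$ is zero in every
splitting bit. (Chen et al.~\cite{CHLW26} likewise look at first differing bits
in their lower bound for affine maps.) Among the coordinates of position $0$,
the vector $\chi(q)$ has a single one, while every $v(x)$ has an even number of
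ones. Hence $\chi(q)$ is outside the span of $v(S)$, so $h(q)$ is uniform and
independent of $Y_0,Y_1,\dots$. Almost surely $Y_j$ is eventually empty, so
bounded convergence gives
\begin{equation}\label{eq:limit}
  \Pr[h(q)<\min h(S)]=\Ep{\lim_{j\to\infty}W_j}
  =\lim_{j\to\infty}\Ep{W_j/s_j}\enspace .
\end{equation}
The sequence starts at the ideal value $W_0/s_0=1/N$, and we compute its drift
exactly. For $0\le t\le m$ let
\[
  \kappa(t,m)=\int_0^{1/2}\left(y^t(1-y)^{m-t}+(-1)^ty^m\right)dy\enspace .
\]
Since $y\le1-y$ in this range, we have
\begin{equation}\label{eq:kappa}
  0\le\kappa(t,m)\le2\int_0^{1/2}y^t(1-y)^{m-t}\,dy
  \le\frac{2}{(m+1)\binom mt}\enspace ,
\end{equation}
and $\kappa(t,m)=0$ if and only if $t=m$ and $t$ is odd. The \emph{weight} of a
zero set $C$ is
\[
  \omega(C)=N\sum_{j\ge0}\Ep{[C\subseteq Y_j]\,W_j\,\kappa(|C|,|Y_j|)}\enspace .
\]
It is non-negative and finite by \eqref{eq:survive} and \eqref{eq:kappa}.

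\begin{lemma}\label{lem:formula}
We have $\beta=\sum_C(-1)^{|C|}\omega(C)$, where $C$ ranges over the zero sets
in $S$.
\end{lemma}
\begin{proof}
Fix $g_1,\dots,g_j$. Write $Y=Y_j$, $m=|Y|$, $Y'=Y_{j+1}$ and
$\sigma_x=(-1)^{g_{j+1}(v(x))}$, so that $Y'=\{x\in Y:\sigma_x=1\}$. The ratio
$w=W_{j+1}/W_j$ is $1$ if $Y'=Y$ and $1/2$ otherwise. Therefore
\begin{align*}
  \frac{w}{s_{j+1}}
  &=\frac1{2(|Y'|+1)}+\frac{[Y'=Y]}{2(m+1)}
   =\int_0^{1/2}\left((1-2y)^{|Y'|}+[Y'=Y](2y)^m\right)dy\\
  &=\int_0^{1/2}\Bigl(\,\prod_{x\in Y}(1-y-y\sigma_x)
     +\prod_{x\in Y}(y+y\sigma_x)\Bigr)dy\\
  &=\sum_{C\subseteq Y}(-1)^{|C|}\kappa(|C|,m)\prod_{x\in C}\sigma_x\enspace .
\end{align*}
The expectation of $\prod_{x\in C}\sigma_x$ is $1$ if $C$ is empty or a zero
set, and $0$ otherwise. The empty set contributes $\kappa(0,m)=1/(m+1)=1/s_j$.
Multiplying by $W_j$ and averaging over $g_1,\dots,g_j$, we get
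\[
  \Ep{W_{j+1}/s_{j+1}}-\Ep{W_j/s_j}
  =\sum_{\text{zero sets }C}(-1)^{|C|}\,
   \Ep{[C\subseteq Y_j]\,W_j\,\kappa(|C|,|Y_j|)}\enspace .
\]
Now sum over $j$ and use \eqref{eq:limit}.
\end{proof}

For example, if $S$ is itself a zero set of size $4$, then
$\beta=5\kappa(4,4)\sum_j8^{-j}=1/14$. If $n\le3$, then $\beta=0$ because
$\kappa(3,3)=0$. The other schemes apply simple tabulation to injectively
transformed keys, so they too have $\beta=0$ for $n\le3$. From now on we assume
$n\ge4$.

\subsection{Small zero sets}\label{sec:small}
As long as $2^j\le N$, we expect $W_j\approx2^{-j}$ and $s_j\approx N/2^j$. The
next lemma gives the corresponding upper bound, also when a few keys are forced
to stay in $Y_j$.

\begin{lemma}\label{lem:negative}
Let $a\ge1$ be a constant integer, and let $C\subseteq S$ be any set with
$0\le|C|\le K$. For all $j\ge0$,
\[
  \Ep{W_js_j^{-a}\mid C\subseteq Y_j}
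  =O\!\left(\frac1N\cdot\min\left\{1,\frac{2^j}N\right\}^{a-1}\right)\enspace .
\]
\end{lemma}
\begin{proof}
Condition on $C\subseteq Y_j$. The functionals $g_1,\dots,g_j$ remain
independent, and each is conditioned on vanishing on $v(C)$, an event of
probability at least $2^{-K}$. Let $i<j$, fix $g_1,\dots,g_i$, and write
$s=s_i$, $s'=s_{i+1}$ and $w=W_{i+1}/W_i$. Then $s'=(s+1+Z_{Y_i})/2$, where
$Z_{Y_i}$ is evaluated at $g_{i+1}$. Lemma~\ref{lem:moments} with $k=6(a+1)$ and
Markov's inequality show that $|Z_{Y_i}|>s^{2/3}$ has conditional probability at
most $2^Kk^{ck/2}s^{-k/6}=O(s^{-a-1})$. Outside this event we have
$s'=s/2+O(s^{2/3})$, which for large $s$ implies $w=1/2$.

Consider the decreasing function $\psi(s)=s^{-a}(1+s^{-1/4})^{-a}$, which is at
most $1$ for $s\ge1$. If $s$ exceeds a sufficiently large constant $s^*$, then
\begin{align*}
  \Ep{w\psi(s')}
  &\le2^{a-1}s^{-a}\left(1-2^{1/4}as^{-1/4}+O(s^{-1/3})\right)+O(s^{-a-1})\\
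  &\le2^{a-1}s^{-a}\left(1-as^{-1/4}\right)\le2^{a-1}\psi(s)\enspace .
\end{align*}
Put $\phi(s)=\psi(\max\{s,s^*\})$, so that $\phi\le\psi$ and
$\phi(s)=\Theta(s^{-a})$. Then $\Ep{w\phi(s')}\le2^{a-1}\phi(s)$ for every $s$.
For $s>s^*$ this follows from the display. For $s\le s^*$ it holds because
$\phi(s')=\phi(s)$ and $w\le1$. Iterating over $i<j$ gives
$\Ep{W_j\phi(s_j)\mid C\subseteq Y_j}\le2^{j(a-1)}\phi(N)$, and hence
\[
  \Ep{W_js_j^{-a}\mid C\subseteq Y_j}=O\bigl(2^{j(a-1)}/N^a\bigr)\enspace .
\]
Since $s_j^{-a}\le s_j^{-1}$, the case $a=1$ also bounds the left-hand side by
$O(1/N)$.
\end{proof}

If $C$ is non-empty and $a\ge\rho(C)+2$, then the lemma and \eqref{eq:survive}
give
\begin{equation}\label{eq:sum}
  N\sum_{j\ge0}\Ep{[C\subseteq Y_j]\,W_js_j^{-a}}
  =O\Bigl(\sum_{j\ge0}2^{-j\rho(C)}\min\{1,2^j/N\}^{\rho(C)+1}\Bigr)
  =O\bigl(N^{-\rho(C)}\bigr)\enspace ,
\end{equation}
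because the terms decrease geometrically on both sides of $j=\log_2N$.

\begin{lemma}\label{lem:weights}
A zero set $C$ of size $t\le K$ has $\omega(C)=O(N^{-\rho(C)})$. If
$t\in\{3,4\}$, then $\omega(C)=\Theta(N^{1-t})$.
\end{lemma}
\begin{proof}
When $C\subseteq Y_j$, \eqref{eq:kappa} gives
$\kappa(t,|Y_j|)=O(s_j^{-t-1})$. As $\rho(C)\le t-1$, the upper bound follows
from \eqref{eq:sum} with $a=t+1$.

Now let $t\in\{3,4\}$. Then $\rho(C)=t-1$, and $\kappa(t,m)>0$ for all $m\ge4$.
Let $M\ge7$ be a large constant. If $N\le M$, the term $j=0$ alone gives
$\omega(C)=\Omega(1)$. Otherwise choose $j$ with $M\le N/2^j<2M$ and condition
on $C\subseteq Y_j$. At most $7$ keys $x$ have $v(x)$ in the span of $v(C)$, and
every other key is in $Y_j$ with probability $2^{-j}$. So $\Ep{|Y_j|}\le3M$ and
$\Pr[|Y_j|>9M]\le1/3$. Since $W_j\ge2^{-j}$, Lemma~\ref{lem:negative} with $a=1$
gives $\Ep{1/s_j}=O(2^j/N)$. So $\Pr[|Y_j|\le3]\le1/3$ when $M$ is large enough.
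With probability at least $1/3$ we thus have $4\le|Y_j|\le9M$, and then
$\kappa(t,|Y_j|)=\Omega(1)$. This single $j$ contributes
$\Omega(N\cdot2^{-j(t-1)}\cdot2^{-j})=\Omega(N^{1-t})$ to $\omega(C)$.
\end{proof}

To add up the weights, we define a \emph{core} to be either a circuit of size at
least $4$ or a union of two disjoint triangles. Every zero set other than a
triangle contains a core. The vectors of a triangle are the non-zero vectors of
a $2$-dimensional space, so two disjoint triangles have rank $4$ together. Since
$A_3=O(N^{3/2})$ by Lemma~\ref{lem:moments},
\begin{equation}\label{eq:cores}
  \sum_{\text{cores }D,\ |D|\le K}N^{-\rho(D)}
  \le\frac{A_3^2}{N^4}+\sum_{t=4}^K\frac{A_t}{N^{t-1}}=O(R)\enspace .
\end{equation}
A core $D$ lies in $O(N^{k-\rho(D)})$ subsets of $S$ of rank $k\le K$. Indeed,
the span of such a subset is determined by $D$ and $k-\rho(D)$ further keys, and
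it contains only $2^k=O(1)$ vectors. Lemma~\ref{lem:weights} and
\eqref{eq:cores} therefore give
\begin{equation}\label{eq:small}
  \sum_{4\le|C|\le K}\omega(C)=O(R)\enspace .
\end{equation}

Lemma~\ref{lem:negative} also settles the question of precision. Let $\tilde h$
be $h$ truncated to $r$ bits. Then $\Pr[h(q)<\min h(S)]$ lies between
$\Pr[\tilde h(q)<\min\tilde h(S)]$ and $\Pr[\tilde h(q)\le\min\tilde h(S)]$.
These two probabilities differ by
\[
  \Ep{[Y_r\ne\emptyset]\,W_r}\le2\sum_{x\in S}\Ep{[x\in Y_r]\,W_r/s_r}
  =O(2^{-r})\enspace .
\]
So truncation changes the bias by $O(n/2^r)$. Since this holds for every set of
keys, it also holds for twisted and derived keys.

\subsection{Large zero sets}\label{sec:large}
There are too many large zero sets to bound them one by one, so we bound their
total contribution within each $Y_j$.

\begin{lemma}\label{lem:large}
$\sum_{|C|>K}\omega(C)=O(R)$.
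\end{lemma}
\begin{proof}
We may assume that $S$ contains a zero set, so that $R\ge N^{-\gamma}$. We first
claim that every $Y\subseteq S$ with $m$ keys satisfies
\begin{equation}\label{eq:tail}
  \sum_{\text{zero sets }C\subseteq Y,\ |C|>K}\kappa(|C|,m)
  =O\bigl((m+1)^{-K/2}\bigr)\enspace .
\end{equation}
Assume $m>K$, as the sum is empty otherwise. For $y\le1/2$, let $X$ contain each
key of $Y$ independently with probability $y$. By the integral bound in
\eqref{eq:kappa}, it suffices to show that $X$ is a zero set of size above $K$
with probability $O(m^{-K/2})$. Hoeffding's inequality gives
$\Pr[|X|>3m/4]\le e^{-m/8}$. Given $|X|=t$ with $K<t\le3m/4$, we generate $X$ by
first drawing $t-K$ keys and then drawing $K$ keys from the remaining
$m'\ge\max\{K,m/4\}$. For $X$ to be a zero set, the vectors of the last $K$ keys
must have a prescribed sum. By Lemma~\ref{lem:moments}, this has probability at
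most $(K^cm')^{K/2}/\binom{m'}K=O(m^{-K/2})$. This proves \eqref{eq:tail}.

The sum in \eqref{eq:tail} is empty unless $Y$ contains a core. As $K/2=L+1$, we
get
\[
  \sum_{|C|>K}\omega(C)
  =O\Bigl(N\sum_{j\ge0}\Ep{[Y_j\text{ contains a core}]\,W_js_j^{-L-1}}\Bigr)
  \enspace .
\]
A core $D$ of size at most $L$ has $\rho(D)+2\le L+1$. By \eqref{eq:sum} and
\eqref{eq:cores}, these cores contribute $O(R)$ in total. As $L\ge6$, every
other core is a circuit of size above $L$. For these we split the range of $j$.

For $2^j<N^{1-\eta}$ we drop the indicator. By Lemma~\ref{lem:negative} with
$C=\emptyset$, these $j$ contribute
$O(\sum_j(2^j/N)^L)=O(N^{-\eta L})=O(N^{-\gamma})$.

For $2^j\ge N^{1-\eta}$ we use $W_js_j^{-L-1}\le1$ and a union bound over the
circuits. By \eqref{eq:survive}, these $j$ contribute at most
\begin{equation}\label{eq:long}
  N\sum_{t>L}A_t\sum_{j:\,2^j\ge N^{1-\eta}}2^{-j(t-1)}
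  \le2N^2\sum_{t>L}A_tN^{-(1-\eta)t}\enspace .
\end{equation}
If $N^\eta<e$, then $N=O(1)$ and \eqref{eq:long} is $O(1)=O(N^{-\gamma})$.
Otherwise $A_t\le N^{(1-2\eta)t}$ for all $t$. For $t\le N^{3\eta}$ this follows
from $A_t\le(t^cN)^{t/2}$ and $3c\eta+1=2-4\eta$. For $t>N^{3\eta}$ it follows
from $A_t\le\binom Nt\le(eN/t)^t$. So \eqref{eq:long} is at most
$2N^2\sum_{t>L}N^{-\eta t}=O(N^{2-\eta L})=O(N^{-\gamma})$.
\end{proof}

We can now prove Theorem~\ref{thm:structure}. In the sum of
Lemma~\ref{lem:formula}, the triangles contribute $-\Theta(A_3/N^2)$ by
Lemma~\ref{lem:weights}. All other zero sets have total weight $O(R)$ by
\eqref{eq:small} and Lemma~\ref{lem:large}. This gives \eqref{eq:structure}. If
there is no zero set of odd size, then no term of the sum is negative, and the
zero sets of size $4$ contribute $\Omega(A_4/N^3)$ by Lemma~\ref{lem:weights}.
\qed

\subsection{Upper bound}\label{sec:simple-upper}
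We turn to Theorem~\ref{thm:simple}. Lemma~\ref{lem:moments} gives
$A_t=O(N^{t/2})$ for $t\le K$, so $R=O(1/n)$ for any $\gamma\ge1$. Also
$\Dsim(n)\ge1/n$. By \eqref{eq:structure}, the two inequalities in
Theorem~\ref{thm:simple} follow once we show that
\[
  A_3=O\bigl(\min\{n^{3/2},\,n\Sigma^{\lfloor c/3\rfloor},\,u\}\bigr)
  =O\bigl(n^2\Dsim(n)\bigr)\enspace .
\]

The first bound is in Lemma~\ref{lem:moments}. For the other two, consider an
ordered triangle $(x,y,z)$. In each position, one of the three keys agrees with
$q$ while the other two share a character. We call the former key the
\emph{owner} of the position, choosing arbitrarily if all four keys agree. The
triangle is determined by the pattern of owners and the $c$ shared characters,
so $A_3\le3^cu$. Given the pattern and the key $x$, we already know the shared
character in every position not owned by $x$. We can order each triangle so that
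$x$ owns at most $\lfloor c/3\rfloor$ positions, so
$A_3\le3^cn\Sigma^{\lfloor c/3\rfloor}$.

\subsection{Lower bound}\label{sec:simple-lower}
Let $4\le n\le u/2$ and $q=(0,\dots,0)$. We give one set that favors $q$ and one
that disfavors it.

\paragraph{A grid.}
Let $H=[2^i]\subseteq\Sigma$, where $2^i$ is the largest power of two that is at
most $\min\{n/2,\Sigma\}$. Then $H$ is a group under $\xor$, and $|H|\ge2$. Let
$B$ be a set of $\lfloor n/|H|\rfloor\ge2$ tails with $x_1\ne0$. There are
enough such tails: if $H=\Sigma$ we need at most $\Sigma^{c-1}/2$, and otherwise
$\Sigma\ge4$ and we need at most $3$. At least $u/2$ keys have $x_1\ne0$, so we
can extend $H\times B$ to a set $S$ of exactly $n$ such keys.

No key of $S$ agrees with $q$ in position $1$, so there is no zero set of odd
size. Any two heads from $H$ and two tails from $B$ give a zero set of size $4$.
Hence $A_4\ge\binom{|H|}2\binom{|B|}2=\Omega(n^2)$, and
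Theorem~\ref{thm:structure} gives $\beta=\Omega(1/n)$.

\paragraph{Many triangles.}
The second set consists of the edges of a complete tripartite graph.

\begin{lemma}\label{lem:triangles}
Let $b\ge3$ be an integer and $m\ge3$ a real number. There is a set
$B\subseteq\Sigma^b\setminus\{0\}$ with $|B|\le m$ that has
$\Omega(\min\{m^{3/2},m\Sigma^{\lfloor b/3\rfloor},\Sigma^b\})$ triangles with
respect to the query key $0$.
\end{lemma}
\begin{proof}
Split the positions into three blocks of sizes
$\lfloor b/3\rfloor=b_1\le b_2\le b_3$, and put $V_i=\Sigma^{b_i}/2$. Let $p$ be
the largest power of two with $3p^2\le m$, and put
\[
  p_1=\min\{p,V_1\},\qquad p_2=\min\{p,V_2\},\qquad
  p_3=\min\{p^2/p_2,V_3\}\enspace .
\]
These are positive integers with $p_1\le p_2\le p_3$ and $p_2p_3\le p^2$. Choose
a set $P_i$ of $p_i$ non-zero strings for block $i$. Let $B$ consist of all keys
$(a_1,a_2,0)$, $(a_1,0,a_3)$ and $(0,a_2,a_3)$ with $a_i\in P_i$. Then
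$|B|\le3p^2\le m$, and each choice of $(a_1,a_2,a_3)$ gives a different
triangle. The number $p_1p_2p_3$ of choices is $p^2\min\{p,V_1\}$ if $p\le V_2$,
and $V_1\min\{p^2,V_2V_3\}$ otherwise.
\end{proof}

Let $M\ge4$ be a large constant. If $\Dsim(n)\le M/n$, the grid already shows
$\eps(n)=\Omega(\Dsim(n))$. Otherwise $c\ge3$. We then apply
Lemma~\ref{lem:triangles} with $b=c$ and $m=n$, and extend $B$ to a set $S$ of
$n$ keys different from $q$. Now $A_3=\Omega(n^2\Dsim(n))$, so
\eqref{eq:structure} gives $\beta\le-\Omega(\Dsim(n))+O(1/n)$. For $M$ large
enough this is $-\Omega(\Dsim(n))$, which completes the proof of
Theorem~\ref{thm:simple}. \qed

\section{Minwise for twisted tabulation}\label{sec:twisted}
We are ready for the main theorem, with $\Dtw$ as in \eqref{eq:Dtw}.

\begin{theorem}\label{thm:twisted}
With twisted tabulation, all $S$ and $q$ satisfy
\[
  -O(\Dtw(n))\le\beta(S,q)\le O\!\left(\frac1{n+\Sigma}\right)\enspace .
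\]
In particular, twisted tabulation is $O(1/\Sigma)$-minwise. If $4\le n\le u/2$,
then $\eps(n)=\Theta(\Dtw(n))$, and some $S$ and $q$ have
$\beta(S,q)=\Omega(1/(n+\Sigma))$.
\end{theorem}

By the remark on precision in Section~\ref{sec:small}, hash values of
$\lceil\log_2(n\Sigma)\rceil$ bits suffice for bias $O(1/\Sigma)$. This is the
same length as in \cite{DT14}. For all the upper bounds of the theorem,
$\lceil\log_2(n(n+\Sigma))\rceil$ bits suffice.

Once $h^\tau$ is fixed, we are applying simple tabulation to $N$ distinct
twisted keys. In this section, zero sets, $A_t$ and $R$ refer to the twisted
keys, so they depend on $h^\tau$. Averaging \eqref{eq:structure} over $h^\tau$
gives
\begin{equation}\label{eq:averaged}
  -\lambda_2\frac{\Ep{A_3}}{N^2}-\lambda_2\Ep R\;\le\;\beta\;\le\;
  -\lambda_1\frac{\Ep{A_3}}{N^2}+\lambda_2\Ep R\enspace .
\end{equation}
We may use any constant $\gamma\ge3$.

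\subsection{Upper bound}
Each of the four terms in \eqref{eq:Dtw} is at least $1/(n+\Sigma)$. By
\eqref{eq:averaged}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
  \Ep R=O\!\left(\frac1{n+\Sigma}\right)\qquad\text{and}\qquad
  \Ep{A_3}=O\bigl(n^2\Dtw(n)\bigr)\enspace .
\end{equation}

Let $C$ be a zero set of size $t\le K$, and let $x\in C$. The keys of $C^*$ form
at least two disjoint pairs with equal twisted heads, so one such pair remains
in $(C\setminus\{x\})\cup\{q\}$. Moreover, $C\setminus\{x\}$ determines $x$.
Thus $A_t$ is at most the number of $(t-1)$-subsets $D\subseteq S$ for which two
keys of $D\cup\{q\}$ have the same twisted head. A given $D$ has this property
with probability at most $\binom t2/\Sigma$, so
\begin{equation}\label{eq:At}
  \Ep{A_t}=O(N^{t-1}/\Sigma)\enspace .
\end{equation}
Similarly, a zero set can only exist if two of the $N$ keys have the same
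twisted head, which has probability at most $N^2/\Sigma$. Hence
$\Ep R=O(1/\Sigma)$. We also have $R=O(1/n)$ for every $h^\tau$ by
Section~\ref{sec:simple-upper}. This proves the first half of \eqref{eq:goal}.

For the second half we need four bounds on $\Ep{A_3}$, one for each term of
$\Dtw(n)$. The bound $O(n^2/\Sigma)$ is \eqref{eq:At}, and the bound $O(u)$ is
from Section~\ref{sec:simple-upper}. For the remaining two, let $Q$ be the set
of keys in $S$ with the same twisted head as $q$, so that $\Ep{|Q|}\le n/\Sigma$.

Every triangle has a key in $Q$, namely the owner of the head position. For
fixed $h^\tau$, the number of triples in $Q\times S\times S$ whose vectors sum
to zero is $\E_g[Z_QZ_S^2]$, in the notation of Lemma~\ref{lem:moments}. By
Cauchy--Schwarz and that lemma,
\[
  A_3\le\sqrt{\E_g[Z_Q^2]\cdot\E_g[Z_S^4]}=O\bigl(n\sqrt{|Q|}\bigr)\enspace .
\]
Jensen's inequality now gives $\Ep{A_3}=O(n^{3/2}/\sqrt\Sigma)$.

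Finally, order each triangle so that its first key $x$ owns at most
$k=\lfloor(c-1)/3\rfloor$ of the tail positions. Either $x$ owns at most $k$
positions in all, or it also owns the head and belongs to $Q$. Counting as in
Section~\ref{sec:simple-upper}, we get
$A_3\le3^c(n\Sigma^k+|Q|\Sigma^{k+1})$. Hence $\Ep{A_3}=O(n\Sigma^k)$, and
\eqref{eq:goal} is proved.

\subsection{Lower bound}
Let $4\le n\le u/2$ and $q=(0,\dots,0)$. First take the grid
$S\supseteq H\times B$ from Section~\ref{sec:simple-lower}. Twisting leaves
position $1$ unchanged, so there is never a zero set of odd size. For distinct
tails $y,z\in B$, we have $h^\tau(y)\xor h^\tau(z)\in H$ with probability
$|H|/\Sigma$. In that case $H\times\{y,z\}$ is twisted into $H'\times\{y,z\}$
for a coset $H'$ of $H$, which gives $\binom{|H|}2$ zero sets of size $4$. Since
$|H|=\Theta(\min\{n,\Sigma\})$,
\[
  \Ep{A_4}\ge\binom{|B|}2\binom{|H|}2\frac{|H|}\Sigma
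  =\Omega\!\left(\frac{n^3}{n+\Sigma}\right)\enspace .
\]
Averaging the last part of Theorem~\ref{thm:structure} over $h^\tau$ gives
$\beta=\Omega(1/(n+\Sigma))$.

Let $M\ge4$ be a large constant. If $\Dtw(n)\le M/(n+\Sigma)$, the grid shows
$\eps(n)=\Omega(\Dtw(n))$. Otherwise the first term of \eqref{eq:Dtw} forces
$n>3\Sigma$, and then the third term forces $c\ge4$. Take the set $B$ of
Lemma~\ref{lem:triangles} with $b=c-1$ and $m=n/\Sigma$, and extend
$\Sigma\times B$ to a set $S$ of $n$ keys different from $q$.

For every $h^\tau$, twisting maps $\Sigma\times B$ onto itself and maps $q$ to a
key of the form $(\alpha,0)$. Each triangle $\{x,y,z\}$ of $B$ and each
$\alpha'\in\Sigma$ then give a triangle
$\{(\alpha,x),(\alpha',y),(\alpha',z)\}$ of twisted keys. Consequently
\[
  A_3=\Omega\Bigl(\Sigma\cdot\min\bigl\{(n/\Sigma)^{3/2},\,
  (n/\Sigma)\Sigma^{\lfloor(c-1)/3\rfloor},\,\Sigma^{c-1}\bigr\}\Bigr)
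  =\Omega\bigl(n^2\Dtw(n)\bigr)\enspace .
\]
By \eqref{eq:averaged} and \eqref{eq:goal}, we have
$\beta\le-\Omega(\Dtw(n))+O(1/(n+\Sigma))$. For $M$ large enough this is
$-\Omega(\Dtw(n))$, which completes the proof of Theorem~\ref{thm:twisted}. \qed

\section{Minwise for mixed and tornado tabulation}
Finally, we show that each derived character is worth a factor $\Theta(\Sigma)$.

\begin{theorem}\label{thm:derived}
Let the number $d$ of derived characters be constant. Then
Theorem~\ref{thm:simple} holds for mixed tabulation and
Theorem~\ref{thm:twisted} holds for tornado tabulation, with all upper and lower
bounds divided by $\Sigma^d$. In particular, tornado tabulation is
$O(1/\Sigma^{d+1})$-minwise, and for $4\le n\le u/2$ it has
$\eps(n)=\Theta(\Dtw(n)/\Sigma^d)$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:structure} with $\gamma=2d+3$ to the keys of $c+d$
characters, and average over the derived characters and the twist, if there is
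one. Let $A_t^{(i)}$ be the number of zero sets of size $t$ once $i$ derived
characters have been appended.

Appending a character cannot create a zero set. Fix everything before the $i$th
derived character, and let $C$ be a zero set of size $t$ at that point. The new
characters of distinct keys are uniform and pairwise independent. For $C$ to
remain a zero set, a fixed key of $C^*$ must get the same new character as one
of the at most $t$ others. This has probability at most $t/\Sigma$.

If $t\in\{3,4\}$, then $|C^*|=4$. The four new characters XOR to zero, since
they are computed by simple tabulation from positions in which the keys of $C^*$
pair up. With probability $1/\Sigma$ the first two are equal, and then so are
the last two. So $C$ remains a zero set with probability at least $1/\Sigma$.
Altogether,
\[
  \Ep{A_t^{(d)}}=O\bigl(\Sigma^{-d}\bigr)\cdot\Ep{A_t^{(0)}}
  \quad\text{for }t\le K,
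\]
and we may replace $O$ by $\Theta$ for $t\in\{3,4\}$.

A zero set can only exist at the end if, in each derived position, two of the
$N$ keys agree. For tornado tabulation the same must hold for the twisted head.
Each of these events has probability at most $N^2/\Sigma$ given the earlier
ones. The last term of $R$ therefore has expectation at most $1/(N\Sigma^d)$ for
mixed tabulation and at most $1/(N\Sigma^{d+1})$ for tornado tabulation.

The proofs of Theorems~\ref{thm:simple} and~\ref{thm:twisted} combine
Theorem~\ref{thm:structure} with an upper bound on $\Ep R$, upper and lower
bounds on $\Ep{A_3}$, and a lower bound on $\Ep{A_4}$ for the grid. We have just
shown that each of these bounds is multiplied by $\Theta(\Sigma^{-d})$, and the
grid still has no zero set of odd size. The same two families of sets and the
same case distinction now give the theorem.
\end{proof}

\end{document}
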